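\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Bound}{\mathrm{Bound}}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\tS}{\tilde S_n^0}
\newcommand{\eps}{\epsilon}
\newcommand{\val}[1]{\langle #1\rangle}

\title{Point--line networks in affine Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
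We give a positive rule for multiplying an arbitrary $k$-Schur function by a Schur
function $s_\mu$ of hook length at most $k$, provided that the complement of $\mu$ in its
bounding rectangle has at most three rows or at most three columns. This covers every such
$\mu$ with at most four rows or at most four columns. The rule counts the ways of reducing
a planar incidence graph of points and lines by local moves. It yields a positive rule for
the product of any (quantum) Schubert polynomial with a three-row Schur polynomial, and the
Schubert expansion of every positroid class of rank or corank at most four.
\end{abstract}

\section{Introduction}

\subsection{Background}

The homology of the affine Grassmannian $\Gr$ of $SL_n$ is a ring. Lam \cite{Lam08}
identified its Schubert basis with the $k$-Schur functions $s^{(k)}_{\tilde w}$, where
$k=n-1$ and $\tilde w$ runs over the set $\tS$ of affine Grassmannian permutations. The
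constants in
\begin{equation}\label{klr}
s^{(k)}_{\tilde u}\,s^{(k)}_{\tilde w}=\sum_{\tilde v\in\tS}c^{\tilde v,k}_{\tilde u,\tilde w}\,s^{(k)}_{\tilde v}
\end{equation}
are the \emph{affine Littlewood--Richardson coefficients}. They include the three-point
Gromov--Witten invariants of the flag manifold $\Fl_n$, and hence the structure constants
of Schubert polynomials. No positive combinatorial rule is known for them in general.

When $\mu_1+\ell(\mu)\le n$, the Schur function $s_\mu$ is a $k$-Schur function
$s^{(k)}_{\tilde w_\mu}$. The main theorem of Morse and Schilling \cite[Theorem~5.10]{MS}
expresses $c^{\tilde v,k}_{\tilde w_\mu,\tilde w}$ as a number of highest weight elements in
a crystal, under one of two hypotheses: (i) the reduced words of $\tilde v\tilde w^{-1}$
omit some generator, or (ii) $\mu$ has two rows.

A rule with neither hypothesis would solve the \emph{Schur times Schubert} problem, which
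asks for the coefficients in
\begin{equation}\label{sxs}
s_\lambda(x_1,\dots,x_r)\,\fS_u=\sum_w c^w_{u,\lambda}\,\fS_w .
\end{equation}
For unrestricted $u$ and $w$, the case of one row is the Pieri rule \cite{Sot}, and the
case of two rows was settled very recently by Yu \cite{Yu}.

\subsection{Networks and the affine Grassmannian}

In this article we treat three rows. The coefficients \eqref{sxs} are intersection numbers
on a positroid variety $\Pi_f$. Three vectors in a subspace $V\in\Pi_f$ form a $3\times n$
matrix, whose columns are points of the projective plane. We record the constraints on
these points in a planar bipartite graph $G_f$ of points and lines, called a
\emph{network}. We then introduce moves that replace a network by at most three simpler
ones. A \emph{reduction} is a sequence of moves that ends with at most a single edge, and
its \emph{shape} is read from the last network.

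\medskip\noindent
\textbf{(Theorem~\ref{thm:sxs}).}
\emph{Let $u,w\in S_n$ and let $\lambda\subset((n-r)^r)$ have at most three rows. Then
$c^w_{u,\lambda}=0$ unless $u\le_r w$. In that case $c^w_{u,\lambda}$ is the number of
reductions of $G_{f_{u,w}}$ of shape $(n-r-\lambda_3,\,n-r-\lambda_2,\,n-r-\lambda_1)$.
A dual statement holds for three columns.}

\medskip
For a partition $\mu$ with $r$ nonzero parts, let
$\mu^*=(\mu_1-\mu_r,\dots,\mu_1-\mu_2)$ be its complement in its bounding rectangle. Our
main result places no hypothesis on $\tilde v$ and $\tilde w$.

\medskip\noindent
\textbf{(Theorem~\ref{thm:main}).}
\emph{Let $\tilde v,\tilde w\in\tS$, let $R$ be a product of $k$-rectangles, and let
$\mu_1+\ell(\mu)\le n$. If $\mu^*$ has at most three rows or at most three columns, then
$c^{R\tilde v,k}_{R\tilde w_\mu,\tilde w}$ counts explicit pairs consisting of a Pieri
chain and a reduction of a network.}

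\medskip
The condition holds whenever $\mu$ has at most four rows or at most four columns, and so
for every $\mu$ when $n\le 9$. It also holds for shapes with arbitrarily many rows and
columns, among them all those needed for the quantum version of Theorem~\ref{thm:sxs}.

We do not obtain a rule for all $\mu$; Remark~\ref{rem:four} indicates where the method
stops. Thus our theorem contains the range (ii) of \cite{MS}, but not all of the range (i).

\subsection{Outline}

Section~\ref{sec:prelim} collects the facts we use about $k$-Schur functions and positroid
varieties. Section~\ref{sec:net} attaches a symmetric polynomial to each network and shows
that reductions give its Schur expansion. The verification that the moves stay within our
class of networks is deferred to Appendix~\ref{app}. In Section~\ref{sec:geom} we construct
$G_f$ and identify its polynomial with a generating function for intersection numbers on
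$\Pi_f$. Section~\ref{sec:inv} derives the rules stated above.

\subsection{Related work}

The closest result is that of Yu \cite{Yu}, who expresses the two-row coefficients
\eqref{sxs} as Kostka numbers determined by the parallel classes of a positroid. The points
and lines of $G_f$ take over the role of these classes. Combined with the argument of
Section~\ref{sec:inv}, Yu's theorem handles the case in which $\mu^*$ has two rows or two
columns, and in particular $\ell(\mu)\le3$. Hook shapes $\lambda$ were treated by Sottile
\cite{Sot}. M\'esz\'aros, Panova and Postnikov \cite{MPP} treated hooks, and hooks with a
box added in position $(2,2)$, in quantum cohomology. Other rules restrict the descents of
the permutations instead of the shape \cite{Kog,Hua,KZ}. Pawlowski \cite{Paw} realized
positroid classes as characters of Schur modules, and decomposed these modules for diagrams
with at most three rows; this bounds the number of rows of $\mu$ rather than of $\mu^*$.

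Several of our tools are adapted from earlier work. Projections of positroid varieties to
lower rank were studied by Lam \cite{LamAmp}, and configurations of vectors on planar
bipartite graphs in \cite{AGPR}. The moves resemble the degenerations of Vakil \cite{Vak}
and the compressions of James and Peel \cite{JP}. The resolution of squares and the use of
Euler's formula are modeled on Kuperberg's non-elliptic $A_2$ webs \cite{Kup}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Affine Littlewood--Richardson coefficients}

The affine symmetric group $\tilde S_n=\langle s_0,\dots,s_{n-1}\rangle$ consists of the
bijections $z$ of $\mathbb Z$ with $z(i+n)=z(i)+n$ and $\sum_{i=1}^n(z(i)-i)=0$. The subset
$\tS$ is defined by $z(1)<\dots<z(n)$. An element is \emph{cyclically decreasing} if it has
a word with distinct letters in which $s_{i+1}$ precedes $s_i$ whenever both occur, with
indices taken modulo $n$. Such an element sends each $i$ to an integer that is at least
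$i-1$.

The \emph{affine Stanley symmetric function} $F_z$ is the symmetric function in which the
coefficient of $x^\alpha$ counts length-additive factorizations of $z$ into cyclically
decreasing elements of lengths $\alpha_1,\alpha_2,\dots$. We write $\langle\,,\rangle$ for
the Hall inner product, and use the following facts from \cite{LM,Lam06,Lam08}; see also
\cite[\S5]{MS}. Here $g\in\mathbb Z[h_1,\dots,h_{n-1}]$.

\begin{enumerate}
\item[(K1)] The coefficient of $s^{(k)}_{\tilde v}$ in $g\,s^{(k)}_{\tilde w}$ is
$\langle F_{\tilde v\tilde w^{-1}},g\rangle$ if
$\ell(\tilde v\tilde w^{-1})=\ell(\tilde v)-\ell(\tilde w)$, and is zero otherwise.
\item[(K2)] If $\mu_1+\ell(\mu)\le n$, then $s_\mu=s^{(k)}_{\tilde w_\mu}$ for some
$\tilde w_\mu\in\tS$, and $h_\mu-s_\mu$ is a nonnegative combination of $k$-Schur functions.
\item[(K3)] We have $\langle F_z,s^{(k)}_{\tilde u}\rangle\ge0$ and
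$\langle F_{z^{-1}},g\rangle=\langle F_z,\omega g\rangle$, where $\omega s_\mu=s_{\mu'}$.
\item[(K4)] For $1\le i<n$, let the \emph{$k$-rectangle} $R_i$ subtract $n-i$ from the
first $i$ entries of $[\tilde u(1),\dots,\tilde u(n)]$ and add $i$ to the others. Then
$s^{(k)}_{R_i\tilde u}=s_{(i^{n-i})}\,s^{(k)}_{\tilde u}$.
\end{enumerate}

\subsection{Positroid varieties}

Let $\Gr(r,n)$ be the Grassmannian of $r$-dimensional subspaces of $\C^n$, with universal
quotient bundle $Q$. Its Schubert classes are $\sigma_\lambda=s_{\lambda'}(Q)$ for
$\lambda\subset((n-r)^r)$, and $\sigma_\lambda=0$ for other $\lambda$. We write
$\lambda^\vee$ for the complement of $\lambda$ in this rectangle.

Let $\Bound(r,n)$ be the set of bijections $f$ of $\mathbb Z$ with $f(i+n)=f(i)+n$,
$i\le f(i)\le i+n$ and $\sum_{i=1}^n(f(i)-i)=rn$. The \emph{positroid variety} $\Pi_f$ is
the closure of the set of row spans of $r\times n$ matrices of rank $r$ whose columns
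$\xi_i$, extended periodically, satisfy
$f(i)=\min\{j\ge i\mid \xi_i\in\operatorname{span}(\xi_{i+1},\dots,\xi_j)\}$. It is
irreducible. The \emph{$r$-Bruhat order} $\le_r$ on $S_n$ is generated by the Bruhat covers
$u\lessdot ut_{ab}$ with $a\le r<b$.

\begin{enumerate}
\item[(P1)] \cite[Theorem~7.1]{KLS}. If $z(i)=f(i)-r$, then
$[\Pi_f]=\sum_\mu\langle F_z,s_\mu\rangle\,\sigma_\mu$.
\item[(P2)] \cite[\S3.4 and Theorem~5.9]{KLS}, \cite[Proposition~7.10]{Paw}. For
$u\le_r w$, define $f_{u,w}\in\Bound(r,n)$ by $f_{u,w}(w(i))=u(i)+n$ for $1\le i\le r$ and
$f_{u,w}(w(i))=u(i)$ for $r<i\le n$. Then
$c^w_{u,\lambda}=\int_{\Pi_{f_{u,w}}}\sigma_\lambda$. Every $f\in\Bound(r,n)$ is $f_{u,w}$
for a unique pair in which $w$ has no descent other than $r$.
\item[(P3)] \cite[\S7]{LamTNN}. If $f(i)=i$, then $\Pi_f$ arises from a positroid variety
$\Pi_{\bar f}\subset\Gr(r,n-1)$ by inserting a zero coordinate in position $i$. If
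$f(i)=i+n$, it arises from $\Pi_{\bar f}\subset\Gr(r-1,n-1)$ by taking the direct sum with
the $i$-th axis. In both cases $\bar f$ is obtained by deleting the residue class of $i$.
If there is no $i$ of either kind, then $f(i)<f(i+1)$ for some $1\le i<n$. For any such $i$
we have $fs_i\in\Bound(r,n)$, and the \emph{bridge}
$\xi_{i+1}\mapsto\xi_{i+1}+t\xi_i$ defines a birational map
$\Pi_{fs_i}\times\C\to\Pi_f$.
\end{enumerate}

Define $f^*\in\Bound(n-r,n)$ by $f^*(i)=f^{-1}(i)+n$. The affine permutation attached to
$f^*$ in (P1) differs from $z^{-1}$ by a cyclic shift of the generators. Hence (K3) and
(P1) give
\begin{equation}\label{dual}
\int_{\Pi_f}\sigma_\lambda=\int_{\Pi_{f^*}}\sigma_{\lambda'} .
\end{equation}

\begin{lemma}\label{lem:bounded}
Let $z\in\tilde S_n$, $\mu\subset((n-r)^r)$ and $f(i)=z(i)+r$. Then
$\langle F_z,s_\mu\rangle=\int_{\Pi_f}\sigma_{\mu^\vee}$ if $f\in\Bound(r,n)$, and
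$\langle F_z,s_\mu\rangle=0$ otherwise.
\end{lemma}

\begin{proof}
The first claim is (P1). Suppose that $\langle F_z,s_\mu\rangle\ne0$. By (K2) and (K3),
$\langle F_z,h_\mu\rangle>0$. So $z$ is a product of at most $r$ cyclically decreasing
elements, and $z(i)\ge i-r$ for all $i$. The same argument for $z^{-1}$ and $\mu'$ gives
$z(i)\le i+n-r$.
\end{proof}

\section{Reductions of networks}\label{sec:net}

\subsection{Networks}

A \emph{graph} will mean a finite simple bipartite graph drawn in the plane, whose two types
of vertices are called \emph{points} and \emph{lines}. A vertex is \emph{outer} if it lies
on the unbounded face. A \emph{square} is a bounded face whose boundary is a 4-cycle. By
Euler's formula, a graph with at least four vertices and no 4-cycle satisfies
\begin{equation}\label{euler}
\sum_v(3-\deg v)\ge6 .
\end{equation}
A graph is \emph{taut} if it has no 4-cycle and all its vertices of degree at most two are
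outer. Deleting an outer vertex preserves tautness, because its neighbors become outer.

\begin{lemma}\label{lem:corner}
A nonempty taut graph has a vertex of degree at most one, or two adjacent vertices of
degree two.
\end{lemma}

\begin{proof}
Every component is taut, so assume that the graph is connected and that all degrees are at
least two. Let there be $V$ vertices and $E$ edges, and let $B$ be the length of the
boundary walk of the unbounded face. The $E-V+1$ bounded faces have length at least six, so
$2E\ge B+6(E-V+1)$. Equivalently, $\sum_v(3-\deg v)\ge3+B/2$. Thus more than $B/2$ vertices
have degree two. They all occur on the boundary walk, so two of them are consecutive.
\end{proof}

\begin{definition}
A \emph{network} $G$ is a graph with a number $m(v)\ge0$ of \emph{marks} at each vertex and
a number $m_0\ge0$ of \emph{null marks}, such that every marked vertex is outer. It is
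\emph{reduced} if it has no 4-cycle and every unmarked vertex has degree at least three. A
reduced network is \emph{terminal} if it is empty, a single vertex, or a single edge.
\end{definition}

Reduced networks are taut. They also have the following property.

\begin{lemma}\label{lem:disc}
Let $G$ be reduced, and let $J$ be a simple closed curve that meets $G$ exactly in a path
with at most three vertices. If no vertex inside $J$ is marked, then there is no vertex
inside $J$.
\end{lemma}

\begin{proof}
Otherwise the part of $G$ on or inside $J$ has at least four vertices. The vertices inside
$J$ contribute at most $0$ to the sum \eqref{euler} for this subgraph, and those of the path
contribute at most $5$.
\end{proof}

Put $e_3=x_1x_2x_3$ and $\Delta_i=\prod_{j\ne i}(x_i-x_j)$ for $i\in\{1,2,3\}$. Given a
coloring $\kappa$ of the vertices by $\{1,2,3\}$, set
\[
y_p=e_3/x_{\kappa(p)},\qquad y_L=x_{\kappa(L)},\qquad
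\eps_{pL}=\eps_{Lp}=x_{\kappa(L)}-x_{\kappa(p)}
\]
for points $p$ and lines $L$. The \emph{value} of $G$ is
\begin{equation}\label{value}
\val G=e_3^{m_0}\sum_\kappa\ \prod_{\text{edges }pL}\eps_{pL}\ \prod_v\frac{y_v^{m(v)}}{\Delta_{\kappa(v)}} .
\end{equation}
We also allow a symbol $\mathbf 0$ of value zero.

The \emph{shape} of a terminal network is obtained by adding $(m_0,m_0,m_0)$ to
\[
\begin{array}{ll}
(0,0,0)&\text{for the empty graph,}\\
(a-1,a-1,0)&\text{for a point with $a\ge1$ marks,}\\
(b-2,0,0)&\text{for a line with $b\ge2$ marks,}\\
(a+b-2,a-1,0)&\text{for an edge whose point has $a\ge1$ and whose line has $b\ge1$ marks.}
\end{array}
\]
In each case \eqref{value} is the bialternant formula for $s_\lambda(x_1,x_2,x_3)$, where
$\lambda$ is the shape. A single line with one mark has value zero and is given no shape.

\subsection{The moves}

We first specify where a move may be applied.

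\begin{definition}\label{def:site}
Let $G$ be reduced and not terminal. If $G$ is disconnected, a \emph{site} is a pair of
marked vertices $a,b$ in different components, with an arc joining them in the unbounded
face. If $G$ is connected, a \emph{site} is a segment $a=v_0,v_1,\dots,v_s=b$ of the
boundary walk of the unbounded face, read in either direction. We require that $s\ge2$, that
$a$ and $b$ are marked, that $v_2,\dots,v_{s-1}$ are unmarked, and that one of the following
holds:
\begin{enumerate}
\item[(a)] $a$ has degree one;
\item[(b)] $a$ is a line and $v_1$ is unmarked;
\item[(c)] $s=2$ and $v_1$ is a line of degree two.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:site}
Every reduced network that is not terminal has a site. In a site of a connected network the
vertices $v_0,\dots,v_s$ are distinct, $a$ and $b$ are not adjacent, and they have a common
neighbor only if $s=2$.
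\end{lemma}

The proof is in Appendix~\ref{app}. Below, new edges are drawn in the unbounded face,
closely along the site.

\begin{definition}\label{def:move}
A site determines two networks $G_1$ and $G_2$.

\smallskip\noindent
(I) Suppose that $\{a,b\}$ consists of a point $p$ and a line $L$.
\begin{itemize}
\item For $G_1$, remove a mark from each of $p$ and $L$, and add a null mark.
\item For $G_2$, remove a mark from $L$ and add the edge $pL$.
\end{itemize}

\noindent
(II) Suppose that $a$ and $b$ have the same type. Let $c$ be their common neighbor. If there
is none, first add an unmarked vertex $c$ adjacent to both.
\begin{itemize}
\item For $G_1$, remove a mark from each of $a$ and $b$, and add a mark to $c$. If $a$ and
$b$ are points, also add a null mark.
\item For $G_2$, identify $a$ with $b$ through the unbounded face along the path $a,c,b$,
merging the edges $ac$ and $bc$. The new vertex has $m(a)+m(b)-1$ marks. If $a$ and $b$ are
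points, also add a mark to $c$. If $c$ now has degree one, redraw it in the unbounded face.
\end{itemize}
\end{definition}

Two further operations restore reducedness. To \emph{resolve} a square, form two networks,
one for each pair of opposite corners: identify the pair across the square, add their marks,
and merge the four sides into two edges. To \emph{prune} a network, repeatedly delete
unmarked vertices of degree two, and replace the network by $\mathbf 0$ as soon as an
unmarked vertex has degree at most one.

\begin{definition}
Fix a site in each reduced network $G$ that is not terminal. Form $G_1$ and $G_2$, resolve
the square of $G_2$ if it has one, and prune the two or three resulting networks. Those
different from $\mathbf 0$ are the \emph{children} of $G$. A \emph{reduction} of a reduced
network is a sequence that starts with it, passes from a network to one of its children at
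each step, and ends with a terminal network. Its \emph{shape} is that of its last term.
Children arising from different branches are counted separately.
\end{definition}

\begin{prop}\label{prop:closed}
Both $G_1$ and $G_2$ are networks. The network $G_2$ has at most one square, and opposite
corners of this square have exactly two common neighbors. The children of $G$ are reduced
networks.
\end{prop}

This is also proved in Appendix~\ref{app}.

\subsection{Properties of the moves}

\begin{prop}\label{prop:value}
The value of $G$ is the sum of the values of its children.
\end{prop}

\begin{proof}
The sum $\sum_i x_i^d/\Delta_i$ is $0$ for $d=0,1$ and is $1$ for $d=2$. Summing over the
color of an unmarked vertex therefore gives $0$ if its degree is at most one, and gives $1$
if its degree is two. So pruning preserves the value, and so does adding $c$ in move (II).

For vertices $a,b$ of the same type, let $\delta_{ab}=\Delta_{\kappa(a)}$ if
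$\kappa(a)=\kappa(b)$, and $\delta_{ab}=0$ otherwise. Inserting $\delta_{ab}$ in
\eqref{value} has the effect of identifying $a$ with $b$. It thus suffices to check, for
every coloring, that
\begin{align}
y_py_L&=e_3+y_p\,\eps_{pL},\label{id1}\\
\eps_{ac}\eps_{bc}\,y_ay_b&=\eps_{ac}\eps_{bc}\,e_3y_c+\delta_{ab}\,\eps_{ac}\,y_ay_c
&&\text{for points $a,b$,}\label{id2}\\
\eps_{ac}\eps_{bc}\,y_ay_b&=\eps_{ac}\eps_{bc}\,y_c+\delta_{ab}\,\eps_{ac}\,y_a
&&\text{for lines $a,b$,}\label{id3}\\
\eps_{pL}\eps_{pL'}\eps_{p'L}\eps_{p'L'}&=\delta_{pp'}\,\eps_{pL}\eps_{pL'}+\delta_{LL'}\,\eps_{pL}\eps_{p'L}
&&\text{for a square $p,L,p',L'$.}\label{id4}
\end{align}
Identity \eqref{id1} is immediate. In the other three, both sides vanish if two adjacent
vertices have the same color, so assume that they do not. Let $\{h,i,j\}=\{1,2,3\}$.

In \eqref{id2}, take $\kappa(a)=i$ and $\kappa(c)=j$. If $\kappa(b)=h$, the identity follows
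from $y_ay_b=e_3x_j$. If $\kappa(b)=i$, division by $(x_j-x_i)^2x_j^2x_h$ turns it into
$x_h=x_i+(x_h-x_i)$.

In \eqref{id3}, take $\kappa(a)=j$ and $\kappa(c)=i$. If $\kappa(b)=h$, it follows from
$y_ay_b=y_c$. If $\kappa(b)=j$, division by $(x_j-x_i)^2x_j$ turns it into
$x_j=x_h+(x_j-x_h)$.

In \eqref{id4}, take $\kappa(p)=i$ and $\kappa(L)=j$. If the color $h$ occurs, one term on
the right vanishes and the other equals the left side. Otherwise the identity follows from
$\Delta_i+\Delta_j=(x_i-x_j)^2$.
\end{proof}

\begin{theorem}\label{thm:reduce}
For a reduced network $G$, the coefficient of $s_\lambda(x_1,x_2,x_3)$ in $\val G$ is the
number of reductions of $G$ of shape $\lambda$. In particular, this number does not depend
on the choices of sites.
\end{theorem}

\begin{proof}
Give each mark on a point weight $3$ and each mark on a line weight $2$. Passing to $G_1$
and to $G_2$ lowers the total weight by $5$ and $2$ in move (I), by $4$ and $1$ in move (II)
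for points, and by $1$ and $2$ in move (II) for lines. Resolving and pruning do not change
it. The claim follows by induction on the weight from Lemma~\ref{lem:site} and
Propositions~\ref{prop:closed} and~\ref{prop:value}.
\end{proof}

\begin{example}\label{ex:hex}
Let $G$ be the hexagon $p_1,L_1,p_2,L_2,p_3,L_3$ with one mark at each vertex, and use the
site $p_1,L_1,p_2$. Pruning $G_1$ leaves a null mark, the isolated line $L_1$ with two
marks, and the path $L_2,p_3,L_3$. This child has value $s_{111}$.

In $G_2$, the points $p_1$ and $p_2$ become one point $p$, and $p,L_2,p_3,L_3$ is a square.
Identifying $p$ with $p_3$ gives a point with two marks, joined to lines with $2,1,1$ marks.
This child has value $s_{21}$. Identifying $L_2$ with $L_3$ gives a path with $2,1,2,1$
marks that starts at $L_1$, of value $s_3+s_{21}$. Hence $\val G=s_3+2s_{21}+s_{111}$.
\end{example}

\section{Networks for positroid varieties}\label{sec:geom}

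\subsection{Realization spaces}

Let $U=\C^3$. For a graph $G$, let $Y_G$ be the product of projective planes that assigns a
one-dimensional subspace of $U$ to each point and a two-dimensional subspace to each line.
We use the same letter for a vertex and its subspace. Let $Z_G\subset Y_G$ be the subscheme
on which $p\subset L$ for every edge $pL$; each edge imposes one equation. An element of
$Z_G$ is \emph{faithful} if distinct vertices receive distinct subspaces and $p\subset L$
holds only for edges $pL$. This is an open condition.

\begin{prop}\label{prop:irr}
If $G$ is taut, then $Z_G$ is irreducible and generically reduced, its codimension is the
number of edges, and its general element is faithful.
\end{prop}

\begin{proof}
We induct on the number of vertices, using Lemma~\ref{lem:corner}. If $v$ has degree at most
one, then $Z_G$ is a $\PP^2$- or $\PP^1$-bundle over $Z_{G-v}$. A general choice of $v$
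extends a faithful element faithfully.

Otherwise there is a path $p,L',p',L$ in which the line $L'$ and the point $p'$ have degree
two. Deleting these two vertices leaves a taut graph $H$. Since $G$ has no 4-cycle, $p$ and
$L$ are not adjacent, so the open set $Z^\circ\subset Z_H$ on which $p\not\subset L$ is
dense. Over $Z^\circ$, the map $Z_G\to Z_H$ is a $\PP^1$-bundle: $L'$ is any line through
$p$, and $p'=L'\cap L$. Over the complement, each fiber is a union of two copies of $\PP^1$,
given by $L'=L$ and by $p'=p$. This part of $Z_G$ has dimension at most $\dim Z_H$.

Every component of $Z_G$ has dimension at least $\dim Z_H+1$, because we added four
dimensions and three equations. So $Z_G$ is the closure of the $\PP^1$-bundle. Finally, over
a faithful element of $Z_H$, all but finitely many choices of $L'$ are faithful.
\end{proof}

\subsection{The network of a bounded affine permutation}

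A \emph{framed network} is drawn inside a disc with boundary positions $1,\dots,n$ in cyclic
order. Each position is either \emph{bare} or joined to a point of the graph by a
\emph{leg}. Legs do not cross each other or the graph. The marks of a point are its legs,
the null marks are the bare positions, and lines are unmarked.

\begin{definition}\label{def:Gf}
For $f\in\Bound(r,n)$ we define $G_f$, a reduced framed network or $\mathbf 0$, following
the recursion (P3). For $n=0$ it is empty. If the preceding network in the recursion is
$\mathbf 0$, then so is $G_f$.

If $f(i)=i$ for some $i$, insert a bare position $i$ in $G_{\bar f}$. Failing this, if
$f(i)=i+n$ for some $i$, insert a position $i$ with a leg to a new isolated point. If there
is no $i$ of either kind, choose $1\le i<n$ with $f(i)<f(i+1)$ and modify $G_{fs_i}$ as
follows.
\begin{enumerate}
\item If $i$ is bare, or the legs at $i$ and $i+1$ end at the same point, set
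$G_f=\mathbf 0$.
\item If the leg at $i$ ends at $p$ and $i+1$ is bare, join $i+1$ to $p$ by a parallel leg.
\item Suppose that the two legs end at distinct points $p$ and $q$. Let $L$ be their common
neighbor. If there is none, add such a line, drawn along the two legs and the boundary arc
from $i$ to $i+1$. Add a new point $q'$ adjacent to $L$, make the leg at $i+1$ end at $q'$
instead of $q$, and prune.
\end{enumerate}
\end{definition}

Step 3 can be carried out without crossings. If $L$ was already present, then the path
$p,L,q$, the two legs and the boundary arc form a simple closed curve that no leg crosses.
By Lemma~\ref{lem:disc} its inside is empty, and we draw $q'$ and its leg there.

No 4-cycle is created in step 3, so $G_f$ is reduced or $\mathbf 0$. Before pruning, the
only possible unmarked vertex of degree at most two is $q$, and the trace of its old leg
shows that it is outer. So this graph is taut, and it remains taut throughout the pruning.

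For $\lambda\subset((n-r)^3)$, write
$\lambda^c=(n-r-\lambda_3,\,n-r-\lambda_2,\,n-r-\lambda_1)$.

\begin{theorem}\label{thm:geom}
For every $f\in\Bound(r,n)$, and any choices in Definition~\ref{def:Gf},
\[
\val{G_f}=\sum_{\lambda\subset((n-r)^3)}\Bigl(\int_{\Pi_f}\sigma_\lambda\Bigr)\,s_{\lambda^c}(x_1,x_2,x_3).
\]
\end{theorem}

\begin{proof}
View $U^n$ as the space of $3\times n$ matrices $M$, with columns $\xi_1,\dots,\xi_n$. For a
morphism $\phi$ from an irreducible variety $E$ to $U^n$, let $\phi_*[E]$ be the cycle
$\deg(\phi)\,[\overline{\phi(E)}]$ if $\phi$ is generically finite onto its image, and zero
otherwise. This cycle is unchanged under birational modifications of $E$.

Let $E_f$ be the vector bundle over $\Pi_f$ of pairs $(V,M)$ such that the rows of $M$ lie
in $V$. For a taut framed network $G$, let $E_G$ be the vector bundle over $Z_G$ whose fiber
consists of the matrices with $\xi_i\in p$ when the leg at $i$ ends at $p$, and $\xi_i=0$
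when $i$ is bare. It is irreducible by Proposition~\ref{prop:irr}. Both bundles map properly
to $U^n$. Denote the resulting cycles by $C(f)$ and $C(G)$, and put $C(\mathbf 0)=0$.

We claim that $C(f)=C(G_f)$, and argue along the recursion. If $f(i)=i$, both cycles acquire
a zero column. If $f(i)=i+n$, both acquire a free column. For a bridge, let
$\beta\colon U^n\times\C\to U^n$ replace $\xi_{i+1}$ by $\xi_{i+1}+t\xi_i$, and put
$H=G_{fs_i}$. By (P3), $E_f$ is birational to $E_{fs_i}\times\C$, compatibly with $\beta$.
Since degrees multiply under composition, induction gives
\[
C(f)=\beta_*\bigl(C(fs_i)\times\C\bigr)=\beta_*\bigl(C(H)\times\C\bigr).
\]
This is zero if $H=\mathbf 0$. Otherwise it is the cycle of $E_H\times\C\to U^n$, and we go
through the three steps of Definition~\ref{def:Gf}.

In step 1, the image of $E_H$ is stable under the bridge, so the cycle is zero. In step 2,
the vector $t\xi_i$ is a general vector of $p$, so $E_H\times\C$ is birational to $E_{G_f}$
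over $U^n$.

In step 3, let $H'$ be the network before pruning. By Proposition~\ref{prop:irr}, a general
element of $E_{H'}$ has $p\ne q$, $L=p\oplus q$, $\xi_i\ne0$ and $q'=\C\xi_{i+1}$. The vector
$\xi_{i+1}\in L$ is uniquely of the form $\xi+t\xi_i$ with $\xi\in q$. So $E_H\times\C$ is
birational to $E_{H'}$ over $U^n$. Pruning does not change the cycle. Indeed, an unmarked
vertex of degree two is generically determined by its two distinct neighbors, while one of
degree at most one makes all fibers positive-dimensional. This proves the claim.

It remains to compute the class of this cycle in two ways, equivariantly for the torus that
acts on $U$ with weights $x_1,x_2,x_3$. The class of $E_f$ in $\Pi_f\times U^n$ is the Euler
class of $U\otimes Q$. By the dual Cauchy identity it equals
$\sum_\lambda s_{\lambda^c}(x_1,x_2,x_3)\,\sigma_\lambda$. Integration over $\Pi_f$ gives
the right side of the theorem.

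For $G=G_f\ne\mathbf 0$, the subscheme $E_G\subset Y_G\times U^n$ is the zero locus of a
section of the direct sum of $\operatorname{Hom}(p,U/L)$ over the edges $pL$, of $U/p$ over
the legs, and of $U$ over the bare positions. By Proposition~\ref{prop:irr} it has the
expected codimension and is generically reduced. Its class is therefore the Euler class of
this sum.

The fixed points of $Y_G$ are the colorings $\kappa$, where $p$ is the $\kappa(p)$-th axis
and $L$ is the coordinate plane omitting the $\kappa(L)$-th axis. At such a point the three
kinds of summands have Euler classes $\eps_{pL}$, $y_p$ and $e_3$, and the tangent space has
Euler class $\prod_v\Delta_{\kappa(v)}$. The localization formula for the integral over
$Y_G$ is thus exactly \eqref{value}.
\end{proof}

\begin{example}
For $f=[5,4,7,6,9,8]\in\Bound(3,6)$, the triples of columns $234$, $456$ and $612$ are
collinear. The network $G_f$ is a hexagon with a pendant point on each line and one leg at
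each of its six points. Summing over its color shows that a pendant point with one mark
contributes the same factor as a mark on its line. By Example~\ref{ex:hex},
$[\Pi_f]=\sigma_3+2\sigma_{21}+\sigma_{111}$. This agrees with (P1), since
$F_{s_1s_3s_5}=h_1^3$.
\end{example}

\section{Reductions and geometric invariants}\label{sec:inv}

Let $f\in\Bound(r,n)$ and $\lambda\subset((n-r)^r)$. If $\lambda$ has at most three rows,
let $\mathcal R(f,\lambda)$ be the set of reductions of $G_f$ of shape $\lambda^c$; it is
empty if $G_f=\mathbf 0$. If $\lambda$ has more rows but at most three columns, put
$\mathcal R(f,\lambda)=\mathcal R(f^*,\lambda')$, where complements are now taken in
$(r^3)$. Theorems~\ref{thm:reduce} and~\ref{thm:geom}, together with \eqref{dual}, give
\begin{equation}\label{count}
\int_{\Pi_f}\sigma_\lambda=|\mathcal R(f,\lambda)| .
\end{equation}

\subsection{Schur times Schubert}

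\begin{theorem}\label{thm:sxs}
Let $u,w\in S_n$, and let $\lambda\subset((n-r)^r)$ have at most three rows or at most three
columns. Then $c^w_{u,\lambda}=|\mathcal R(f_{u,w},\lambda)|$ if $u\le_r w$, and
$c^w_{u,\lambda}=0$ otherwise.
\end{theorem}

\begin{proof}
The first claim follows from (P2) and \eqref{count}. For the second, $s_\lambda$ occurs in
the Schur expansion of $h_1^{|\lambda|}$ and all Schubert structure constants are
nonnegative. So $c^w_{u,\lambda}\ne0$ implies $u\le_r w$ by Monk's rule.
\end{proof}

The network $G_f$ has at most $n+2r(n-r)$ vertices, and a reduction has at most $3n$ steps
by the proof of Theorem~\ref{thm:reduce}. So the objects counted here can be recognized in
time polynomial in $n$.

\subsection{Structure constants for $H_*(\Gr)$}

For $u,u'\in S_n$, write $u\to u'$ if there is a saturated Bruhat chain
$u\lessdot ut_{a_1b_1}\lessdot\dots\lessdot ut_{a_1b_1}\cdots t_{a_rb_r}=u'$ with
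$\{a_1,\dots,a_r\}=\{1,\dots,r\}$ and all $b_i>r$. The Pieri rule \cite{Sot} states that, in
$H^*(\Fl_n)$,
\begin{equation}\label{pieri}
x_1\cdots x_r\,\fS_u=\sum_{u'\colon u\to u'}\fS_{u'} .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\tilde v,\tilde w\in\tS$, and let $R$ be any product of $k$-rectangles. Let $\mu$ be a
partition with $r\ge1$ nonzero parts such that $j=n-r-\mu_1\ge0$, and suppose that $\mu^*$
has at most three rows or at most three columns. Put $z=\tilde v\tilde w^{-1}$ and
$f(i)=z(i)+r$.

Then $c^{R\tilde v,k}_{R\tilde w_\mu,\tilde w}=0$ unless
$\ell(z)=\ell(\tilde v)-\ell(\tilde w)=|\mu|$ and $f\in\Bound(r,n)$. If these conditions
hold, write $f=f_{u,w}$ as in (P2). Then
\[
c^{R\tilde v,k}_{R\tilde w_\mu,\tilde w}
=\#\bigl\{(u_0,\dots,u_j;\rho)\ \big|\ u=u_0\to\dots\to u_j\le_r w,\ \ \rho\in\mathcal R(f_{u_j,w},\mu^*)\bigr\}.
\]
\end{theorem}

\begin{proof}
By (K4) we may assume that $R$ is the empty product. By (K1) and (K2), the coefficient
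vanishes unless the length conditions hold, and then it equals $\langle F_z,s_\mu\rangle$.
By Lemma~\ref{lem:bounded} and (P2), this is zero if $f$ is not bounded, and is
$c^w_{u,\mu^\vee}$ otherwise. Since $\mu^\vee=\mu^*+(j^r)$, we have
\[
s_{\mu^\vee}(x_1,\dots,x_r)=(x_1\cdots x_r)^j\,s_{\mu^*}(x_1,\dots,x_r).
\]
Apply \eqref{pieri} $j$ times, and then Theorem~\ref{thm:sxs}.
\end{proof}

If $\mu$ has at most four rows, then $\mu^*$ has at most three rows, and likewise for
columns. So the theorem applies to all these $\mu$.

\begin{example}
Let $n=8$, $\mu=(4,3,3,2)$ and $z=[-2,5,0,7,2,9,4,11]$. Every generator occurs in $z$, so
neither hypothesis of \cite{MS} holds. Here $r=4$, $j=0$, $\mu^*=(2,1,1)$ and
$f=[2,9,4,11,6,13,8,15]$. The network $G_f$ consists of four isolated points with two legs
each, so $\val{G_f}=s_{11}(x_1,x_2,x_3)^4$. There are three reductions of shape
$(\mu^*)^c=(3,3,2)$, and hence $\langle F_z,s_\mu\rangle=3$.
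\end{example}

\subsection{Flag Gromov--Witten invariants}

Let $u\in S_n$ be Grassmannian with descent $r$, so that
$\fS_u=s_\lambda(x_1,\dots,x_r)$. For $v,w\in S_n$ and $\mathbf d\in\mathbb N^{n-1}$, the
invariant $\langle u,w,w_0v\rangle_{\mathbf d}$ is the coefficient of
$q^{\mathbf d}\sigma_v$ in the quantum product $\sigma_u*\sigma_w$. Put $d_0=d_n=0$ and
define
\[
\tilde w(i)=w(i)+(i-1)n-\tbinom n2,\qquad \hat v(i)=v(i)+(i-1)n-\tbinom n2
\qquad(1\le i\le n),
\]
\[
\tilde v=R_r\prod_{i=1}^{n-1}R_i^{\,d_{i-1}+d_{i+1}-2d_i}\,\hat v,\qquad \mu=(\lambda^\vee)'.
\]
By a theorem of Lapointe and Morse, in the form given in \cite[proof of Theorem~5.12]{MS},
the invariant equals $c^{\tilde v,k}_{\tilde w_\mu,\tilde w}$ if $\tilde v\in\tS$, and
vanishes otherwise.

\begin{corollary}
Suppose that $\lambda$ has at most three rows or at most three columns, and is not the full
rectangle. Then for all $v$, $w$ and $\mathbf d$ with $\tilde v\in\tS$, the invariant
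$\langle u,w,w_0v\rangle_{\mathbf d}$ is given by the rule of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
The transpose of $\mu^*$ is obtained from $\lambda$ by removing the rows and columns that
are full in the rectangle $((n-r)^r)$.
\end{proof}

For the full rectangle, $\mu$ is empty and the invariant is $\delta_{\tilde v,\tilde w}$.

\subsection{Positroid stratification}

\begin{corollary}
Suppose that $r\le4$ or $n-r\le4$, and let $f\in\Bound(r,n)$. Then every coefficient of
$[\Pi_f]$ in the Schubert basis is given by a positive rule.
\end{corollary}

\begin{proof}
By (P1), the coefficient of $\sigma_\mu$ is $\langle F_z,s_\mu\rangle$, where
$z(i)=f(i)-r$. For empty $\mu$ it is $1$ if $z$ is the identity and $0$ otherwise. Any other
$\mu$ has at most four rows or at most four columns. The proof of Theorem~\ref{thm:main}
computes $\langle F_z,s_\mu\rangle$ for every $z\in\tilde S_n$ and every such $\mu$.
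\end{proof}

\begin{remark}\label{rem:four}
To reach four rows in Theorem~\ref{thm:sxs} by this method one would take $U=\C^4$. There
the incidence conditions of a square are no longer a complete intersection. The expected
dimension is $6$, while the locus on which the two points coincide has dimension $7$. Planes
would have to be recorded as well as points and lines, and we have not found a class of such
configurations that is closed under positive moves.
\end{remark}

\appendix
\section{Appendix}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:site}]
Every component of $G$ has a vertex of degree at most two by Lemma~\ref{lem:corner}, and
such a vertex is marked. This gives a site if $G$ is disconnected.

Suppose that $G$ is connected. If some vertex $a$ has degree one, follow the boundary walk
from $a$ to the first marked $v_s$ with $s\ge2$. This is a site of type (a). Otherwise
Lemma~\ref{lem:corner} gives a line $L$ of degree two, which is marked. If both neighbors of
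$L$ are marked, we have a site of type (c). If one is unmarked, we walk from $L$ through
this neighbor to the first marked vertex and obtain a site of type (b).

For the remaining assertions we use the following claim. \emph{Let $\pi$ be a segment of the
boundary walk, of positive length and with no marked interior vertex. If $\gamma$ is a path
with at most two edges and the same endpoints as $\pi$, then $\pi=\gamma$.} Here $\gamma$
may be a single vertex.

To prove it, draw an arc in the unbounded face closely along $\pi$, between its endpoints.
The arc and $\gamma$ form a simple closed curve $J$. The strip between the arc and $\pi$
lies inside $J$, and the rest of the unbounded face lies outside. So any outer vertex inside
$J$ is an interior vertex of $\pi$, and no vertex inside $J$ is marked. By
Lemma~\ref{lem:disc} there are no vertices inside $J$, and hence no edges. The strip is thus
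the whole inside of $J$, and $\pi=\gamma$.

For a site of type (c) the assertions are clear. For type (b), apply the claim to the site
and its subsegments. For type (a), apply it to $v_1,\dots,v_s$ and its subsegments. It shows
that these vertices are distinct, and that $b$ is adjacent to $v_1$ only if $s=2$. Since
$v_1$ is the only neighbor of $a$, it remains to exclude $b=a$. That would force
$v_{s-1}=v_1$, so $s=2$ and $G$ would be a single edge.
\end{proof}

\begin{lemma}\label{lem:nosquare}
Pruning a network without squares gives $\mathbf 0$ or a reduced network.
\end{lemma}

\begin{proof}
Suppose that deleting a vertex of degree two created a square. That vertex lay inside the
square and was joined to two opposite corners, so there were squares before the deletion.
Hence the pruned network has no square, and its unmarked vertices have degree at least
three.

Suppose that it has a 4-cycle, and choose one, $C$, that encloses as few faces as possible.
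As $C$ does not bound a square, there are vertices inside it. They are not outer, so they
have degree at least three. Take the subgraph on or inside $C$, and delete one edge of $C$.
By minimality the result has no 4-cycle. Its sum \eqref{euler} is at most $6$, and is
smaller if some edge joins $C$ to a vertex inside. So there is no such edge. But then the
vertices inside $C$ form a graph with no 4-cycle and all degrees at least three, contrary to
\eqref{euler}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:closed}]
Let $G^+$ be $G$ with the vertex $c$ added, if move (II) calls for this, and let $G^+=G$
otherwise. Then $G^+$ has no 4-cycle, so its bounded faces have length at least six. The
graph of $G_1$ is that of $G^+$. The graph of $G_2$ is simple: in move (I) because $a$ and
$b$ are not adjacent, and in move (II) because $c$ is their only common neighbor.

If $G$ is disconnected, no bounded face is created or changed in length, and all outer
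vertices remain outer. The proposition then follows from Lemma~\ref{lem:nosquare}. So assume
that $G$ is connected.

\subsubsection*{Marked vertices remain outer}

Drawing a new edge or a new vertex $c$ along the site happens only when $s\ge3$. It removes
from the unbounded face one corner at each of $v_1,\dots,v_{s-1}$. Of these vertices only
$v_1$ can be marked, and only in type (a). In that case the boundary walk contains
$v_1,a,v_1$, so $v_1$ has a second corner on the unbounded face.

Identifying $a$ with $b$ removes from the unbounded face only a corner at $c$. If $c$ is
new, or the site has type (c), then $c$ acquires degree one and is redrawn in the unbounded
face. Otherwise $c=v_1$ and the site has type (a) or (b). In type (a), $c$ has a second
outer corner as above. In type (b), $c$ is an unmarked point, and the move gives it no mark
in $G_2$. Thus $G_1$ and $G_2$ are networks.

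\subsubsection*{Squares}

In move (I), the only new bounded face is bounded by the cycle $v_0,\dots,v_s$. It is a
square exactly when $s=3$. In $G$, the only common neighbor of $a$ and $v_2$ is $v_1$, and
the only common neighbor of $v_1$ and $b$ is $v_2$. The new edge gives each pair exactly one
more.

In move (II), the identification does not change the length of any bounded face. Redrawing
$c$ shortens at most one bounded face, by two. So a square arises only from a hexagonal face
$a,c,b,g_1,g_2,g_3$ of $G^+$, and it is then $g_0,g_1,g_2,g_3$, where $g_0$ is the
identified vertex. In $G^+$, the only common neighbors of the pairs $(g_1,g_3)$, $(g_2,b)$
and $(g_2,a)$ are $g_2$, $g_1$ and $g_3$ respectively. So opposite corners of the square
have exactly two common neighbors in $G_2$.

\subsubsection*{The children}

By the preceding step, resolving the square produces two simple graphs. The square
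disappears, all other faces keep their lengths, and outer vertices remain outer. Every
network that is to be pruned therefore has all its bounded faces of length at least six, and
Lemma~\ref{lem:nosquare} applies.
\end{proof}

\end{document}
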